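# Two-Competitive Online Strategies for Transmitter-Receiver Energy Harvesting with Finite Batteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A message of $B$ bits is to be sent in minimum time over a Gaussian link whose transmitter and receiver both harvest energy. The initial charges do not suffice for the message, and later arrivals are chosen by an adversary. The optimal competitive ratio is known to be 2 for infinite batteries, and has been argued to be unbounded for finite ones. The battery capacities that admit a finite ratio are characterized exactly, and for all of them the optimal ratio is found up to an absolute constant factor. The ratio 2 is shown to be achievable with finite batteries, and the transmitter capacity needed for it is determined up to an additive $O(B)$. The algorithms are deterministic, while the lower bounds allow randomization.

## I. Introduction

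A node that runs on harvested energy must decide how fast to transmit without knowing what it will harvest next. A basic objective is to deliver a given message as early as possible. When only the transmitter harvests and the arrivals are known in advance, the optimal policy is given in [2] for an infinite battery and in [3] for a finite one.

For arbitrary arrivals revealed causally, Vaze [4] gave a 2-competitive algorithm. Satpathi, Nagda and Vaze [1] obtained the same ratio when the receiver also harvests, together with a matching deterministic lower bound. The value 2 was later established for the transmitter-only model [5] and for continuous energy and data arrivals [6], and $2+\delta$ was achieved on acyclic networks [7]. All of these results assume that no battery overflows. For finite batteries, [1] argues informally that the worst-case ratio is unbounded, and turns to i.i.d. arrivals. The finite-battery guarantees of [8], [9] also assume i.i.d. arrivals, and concern long-run throughput.

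This paper extends the 2-competitiveness theorem of [1] to finite batteries at both ends, with arbitrary arrivals. Let $C$ be the transmitter capacity and $D$ the receiver capacity, the latter measured in *on* time. Let $C_{\min}$ be the energy needed to send the message within the receiver's initial *on* time $\Gamma_0$. Let $D_{\min}$ be the *on* time needed to send it with the transmitter's initial energy. We show that the optimal ratio is finite **if and only if** $C\ge C_{\min}$ and $D\ge D_{\min}$. It is then at least 2, and of order $1+\tau/B$, where $\tau$ is the time needed to send the message with one full transmitter battery.

Next, we ask when the ratio is exactly 2. The receiver needs nothing beyond $D_{\min}$. The transmitter needs a margin, and the threshold is

$$
C=C_{\min}+2B\,\Lambda(B/\Gamma_0)\pm O(B),\qquad 
\Lambda(\ell)=\begin{cases}\ln(\ell/\ln \ell),&\ell\ge e,\\ 1,&\ell<e,\end{cases}
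$$

with an absolute constant in the error term. We also give a sufficient condition with small explicit constants. For a conventionally powered receiver it reads $C\ge 49B$, in units where $B$ is also the infimum of the energies that can carry the message.

Some ingredients come from earlier work. Planning at a constant power is the lazy rule of [4] and [1]. Waiting until the message can be finished within the elapsed time is used in [6], [7]. That an exactly sufficient input dictates the power is the idea behind the lower bound of [1]. Spending at a decaying rate after a recharge is familiar from the i.i.d. setting [8]. The new ingredients are a power-law spike tuned to the elapsed time, and an adversary that matches it.

## II. System Model

We use the model of [1] with the Gaussian rate function. Units are chosen so that power $p$ gives rate $g(p)=\ln(1+p)$, and we call the resulting data units bits. The capacities $C$ and $D$ may be infinite. At time 0 the transmitter holds energy $E_0\le C$ and the receiver holds *on* time $\Gamma_0\le D$, both positive and finite. An input is a finite sequence of later arrivals at the two nodes. Whatever exceeds a capacity is lost.

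A policy is a power profile $p(t)\ge0$ that keeps both batteries nonnegative, the receiver being *on* exactly when $p(t)>0$. As in [1], control is centralized and there is no peak power limit. We allow every integrable profile, whereas [1] uses piecewise constant ones.

An online algorithm knows $B,C,D,E_0,\Gamma_0$ and the past arrivals. It is *$c$-competitive* if its finish time satisfies $\mathbb E[T_A]\le cT$ whenever some policy finishes the same input at time $T$. We call such a policy a *reference*. Inputs do not depend on the algorithm's random choices. Let $\mathsf r$ be the infimum of the achievable values of $c$. Multiplying all energies, times and bit counts by one constant changes nothing.

Put

$$
F(E,t)=t\,g(E/t),\qquad N(b,t)=t(e^{b/t}-1),\qquad h(p)=g(p)-\frac p{1+p},
$$

with $F(E,0)=0$. Thus $F(N(b,t),t)=b$ and $\partial_tF(E,t)=h(E/t)$. We use three elementary properties.

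- **P1)** $F$ is concave, and strictly increasing in both arguments when they are positive. With energy at most $E$ and *on* time at most $t$, at most $F(E,t)$ bits can be sent. Equality requires the constant power $E/t$ for *on* time $t$.
- **P2)** $F(E,t)\le \dfrac E{1+q}+t\,h(q)$ for all $q\ge0$, with equality at $q=E/t$.
- **P3)** $h$ is increasing, $g-1\le h\le g$, and $h(p)-h(q)\le\ln^+(p/q)$.

P1 follows from Jensen's inequality, P2 is the tangent plane bound, and the last part of P3 follows from $ph'(p)=p^2/(1+p)^2\le 1$. Finally, define

$$
C_{\min}=N(B,\Gamma_0),\qquad D_{\min}=\inf\{t:F(E_0,t)\ge B\}\in(0,\infty].
$$

For $C\ge C_{\min}$, define $\tau\le\Gamma_0$ by $F(C,\tau)=B$, with $\tau=0$ if $C=\infty$. The initial charges are insufficient exactly when $E_0<C_{\min}$. Only the lower bounds use this condition.

## III. NECESSARY CONDITIONS FOR A FINITE RATIO

Lemma 1 shows that a competitive algorithm cannot start before the message is certain to be deliverable. To *feed* a reference means to deliver prescribed amounts in finitely many portions that fit its batteries, each portion arriving when the corresponding battery of the reference runs empty.

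**Lemma 1.** *Suppose that the totals $E\le C$ and $G\le D$ harvested at the two nodes before time $t$ satisfy $F(E,G)<B$. Then an algorithm with a finite ratio almost surely sends nothing before $t$.*

*Proof.* For every $G'>G$ close to $G$ there is an $E'>E$ with $F(E',G')=B$. Let a reference start at $t$ with power $E'/G'$, and feed it $E'-E$ and $G'-G$. It finishes, so the algorithm must finish almost surely. By P1, the algorithm uses power $E'/G'$ whenever it is *on*. Two values of $G'$ give two different powers, and the two inputs agree before $t$. ∎

**Theorem 1.**

*(a) If $C<C_{\min}$ or $D<D_{\min}$, then $\mathsf r=\infty$.*

*(b) If $E_0<C_{\min}\le C$, then $\mathsf r\ge\max\{2,\ \tau/(2B)\}$.*

*Proof.* (a) At time 1, fill exactly one battery whose capacity is too small, without overflow. The totals $(E,G)$ are now $(C,\Gamma_0)$ or $(E_0,D)$, and $F(E,G)<B$. Choose $E'>E$ and $G'>G$ with $F(E',G')=B$, and start a reference at power $E'/G'$.

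A short time later, deliver to the chosen battery what the reference has drawn from it. Then feed the rest, up to the totals $(E',G')$. The reference finishes. By Lemma 1, the algorithm's battery is still full at the first of these arrivals, so that arrival is lost. By P1 the algorithm never finishes.

(b) Let $p=C_{\min}/\Gamma_0$ and $E_0<E_1<C_{\min}$. Deliver energy $E_1-E_0$ at time $E_0/p$, and $C_{\min}-E_1$ at time $E_1/p$. The constant power $p$ finishes at $\Gamma_0$. The algorithm is idle until $E_1/p$ and then needs time $\Gamma_0$. Its ratio is at least $1+E_1/C_{\min}$, which tends to 2 as $E_1\to C_{\min}$.

For the second bound we may assume $\tau>4B$, so $\Gamma_0>4B$. Run a reference at power 1 from time 0, feeding it up to a total energy of $\max\{E_0,B\}<C_{\min}$. Deliver energy $C$ at time $B$. The reference finishes at $B/\ln2<2B$. The algorithm is idle until $B$ and then needs time $\tau$. ∎

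*Discussion:* Part (a) confirms the unboundedness asserted in [1] for small batteries. Since $C_{\min}\to\infty$ as $\Gamma_0\to0$, it also confirms it for every finite $C$ if the adversary may choose the initial charges. The next section shows that, for given initial charges, (a) is the only obstruction.

## IV. ONLINE ALGORITHM

Throughout this section and the next, $C\ge C_{\min}$ and $D\ge D_{\min}$.

*Idea:* A reference can empty its battery between closely spaced arrivals, which a slowly transmitting algorithm loses to overflow. The time to the next arrival is unknown. Whenever its battery fills, the algorithm therefore adds a spike that spreads spare energy over many time scales.

**Algorithm SPIKE.** The parameters are a target ratio $c\ge2$ and a time $\Gamma\le\Gamma_0$ with $K:=N(B,\Gamma)\le C$. Put $p_0=K/\Gamma$. Let $E,G,b$ be the algorithm's current energy, *on* time and remaining bits, and let $\gamma=\Gamma-(t-t_0)$ at time $t\ge t_0$.

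*Step 1 (wait).* Stay idle until the first time $t_0$ at which $E\ge K$.

*Step 2 (phases).* Let $t_1<t_2<\cdots$ be the arrival instants from $t_0$ on that leave the transmitter battery full, counting time 0 as an arrival. Instants that do not exist are set to $\infty$. Phase $j$ is $[t_j,t_{j+1})$, and phase 0 may be empty. Each phase has a base power $\rho$, a budget $a$ and a spike length $\sigma$. Its *plan* uses at time $t_j+x$ the power $p$ given by

$$
1+p=(1+\rho)\max\{1,\sigma/x\}^{m/(m+1)},\qquad m=\frac a{(1+\rho)\sigma}.
$$

If $\sigma=0$, then $p=\rho$. Phase 0 has $\rho=p_0$ and $a=\sigma=0$. The parameters of later phases are specified in Theorems 2–4.

*Step 3 (commit).* This step overrides the other two. At the first time $t$ with

$$
F\big(E,\min\{G,(c-1)t\}\big)\ge b, \tag{1}
$$

switch to the power $E/\min\{G,(c-1)t\}$ until the end. The algorithm then finishes by time $ct$.

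For $\sigma>0$, the energy of a whole spike above the base power is $(1+\rho)m\sigma=a$. Call the parameters of a phase $j\ge1$ *admissible* if, at its start, some $u\le\gamma$ satisfies

$$
u\,g(\rho)\ge b,\qquad \rho u+a\le C .
$$

Since $G\ge\gamma$, an admissible plan can finish within time $u$ without further arrivals. Likewise, the plan of phase 0 can finish within $\gamma$. By P1, **condition (1) holds whenever the current plan has at most $(c-1)t$ left to run.**

In the proofs, we fix a reference with finish time $T$ and suppose, for a contradiction, that SPIKE has neither committed nor finished by $T$. Battery levels at $T$ are taken before any arrival at $T$, which can only make (1) harder to satisfy. Lemma 2 settles the case in which the transmitter battery has not yet filled.

**Lemma 2.** *If $T\le t_1$, SPIKE commits or finishes by time $T$.*

*Proof.* No transmitter energy is lost before $T$. Suppose first that $T\le t_0$. Then $F(E,T)\ge B$. If the receiver has lost nothing, then also $F(E,G)\ge B$. Otherwise $G=D<\infty$ and $F(E,G)\ge F(E_0,D)\ge B$. In both cases (1) holds.

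Now let $V=T-t_0>0$. If $\gamma\le T$, the plan has at most $T$ left to run. Otherwise $G\ge\gamma>T$ and $E\ge p_0\gamma>p_0T$. By P2 with $q=E/T$,

$$
B\le F(E+p_0V,T)\le F(E,T)+\frac{p_0V}{1+p_0}\le F(E,T)+Vg(p_0).
$$

Hence $b\le F(E,T)$, and (1) holds. ∎

In particular SPIKE is 2-competitive if $C=\infty$, so from now on $C<\infty$. Let $d(t)$ be the number of bits by which the reference leads SPIKE at time $t$. Then $d(t_0)\le F(K,t_0)$. Lemma 3 controls the growth of this lead.

**Lemma 3.** *Consider the first $\delta$ time units of a phase, and put*

$$
L=\frac{C+a}{1+\rho},\qquad Y=\int_0^\delta\ln^+\frac\sigma x\,dx\le\sigma,\qquad X=\frac m{m+1}Y,
$$

*with $X=0$ if $\sigma=0$. SPIKE sends $\delta g(\rho)+X$ bits, and the reference sends at most $\delta g(\rho)+F(L,\delta)$. For every $\sigma'\ge0$,*

$$
F(L,\delta)\le\int_0^\delta\left[h\!\left(\frac L{\max\{x,\sigma'\}}\right)+\ln^+\frac{\sigma'}x\right]dx. \tag{2}
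$$

*Proof.* The first claim follows from the formula for the plan. At the start of a nonempty phase, SPIKE holds either a full battery or the entire harvest, so the reference holds no more energy than SPIKE. Inside the phase SPIKE loses nothing to overflow. The reference can therefore spend at most what SPIKE has spent plus what SPIKE still holds, which is at most $\rho\delta+a+C$. Now

$$
F(C+a+\rho\delta,\delta)=\delta g(\rho)+F(L,\delta).
$$

Finally, $F(L,\delta)=\int_0^\delta h(L/x)\,dx$, and (2) follows from P3. ∎

Theorem 2 matches Theorem 1(b) up to a constant factor, which we do not optimize.

**Theorem 2.** *If $C\ge C_{\min}$ and $D\ge D_{\min}$, then $\mathsf r\le 1+3000\,(1+\tau/B)$.*

*Proof.* Take $\Gamma=\tau$, so that $K=C$ and $t_1=t_0$. Scale so that $\tau=1$, and write $B=\ell$. Then $C=p_0=e^\ell-1$. Put $\mu=1-e^{-\ell}$, which satisfies $\mu\le\ell\le(1+\ell)\mu$, and take $c=1+3000/\mu$.

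In a phase starting at $t_0+v$, use $\rho=p_0$, $a=p_0v$ and $\sigma=v^2$. This is admissible with $u=1-v$. It has $L\le2\mu$, and $m=\mu/v$ when $v>0$.

By Lemma 2, $V=T-t_0>0$. Put $R=\mu/T$. Every plan has at most time 1 left to run, so the failure of (1) gives $R>3000>e^8$. Let $S$ be the sum of the quantities $X$ over all phases up to $T$. At time $T$,

$$
b=\ell(1-V)-S,\qquad E\ge C(1-V)\ge C/2,\qquad G\ge1/2 .
$$

Apply (2) in each phase with $\sigma'=\lambda\sigma$, where $\lambda=\max\{1,1/(4\mu R)\}$. The lead $d(T)=b$ then has three contributions.

- The initial lead is at most $F(C,T)=Tg(e^\ell R)\le T(\ell+\ln R+1)$.
- Since $\lambda T\le1$, we have $\max\{x,\lambda v^2\}\ge\lambda(v+x)^2/4$. The $h$-terms therefore total at most $\int_0^Tg(32R^3T^2/y^2)\,dy\le T(3\ln R+6)$.
- In each phase, $\int_0^\delta\ln^+(\lambda\sigma/x)\,dx\le\lambda Y$. Since $m\ge R$, we have $\lambda Y-X\le2(\lambda-1)X+X/R$. Also $S/R\le\ell/R\le(1+\ell)T$.

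Adding these and using $\ln R\ge 8$,

$$
b\le5T(\ell+\ln R)+2(\lambda-1)S. \tag{3}
$$

If $\lambda=1$, then $F(E,10T)\ge10T(\ell+\ln R-\ln20)\ge b$. Since $10T\le\min\{G,(c-1)T\}$, condition (1) holds.

If $\lambda>1$, then $\mu<1/(4R)$, so $\ell\le2\mu<1$. The first term of (3) is then at most $\ell/4$, while $b\ge3\ell/4-S$. Hence $2\lambda S\ge\ell/2$, that is, $S\ge\ell\mu R\ge\ell^2R/2$. Moreover $b+S\le\min\{E,\ell\}$. From $g(p)\ge p-p^2/2$ we get

$$
F(E,1/R)\ge b+S-\ell^2R/2\ge b.
$$

Since $1/R\le\min\{G,(c-1)T\}$, condition (1) holds again. ∎

*Discussion:* Theorems 1 and 2 decide for all capacities, boundary cases included, whether $\mathsf r$ is finite. When it is finite and $E_0<C_{\min}$, they give $\mathsf r=\Theta(1+\tau/B)$.

## V. BATTERY CAPACITY SUFFICIENT FOR RATIO TWO

We now take $c=2$. For phase $i$ put

$$
\eta_i=\frac{L_i}{K}=\frac{C+a_i}{K(1+\rho_i)}.
$$

Call a phase $i\ge1$ *tuned* if $a_i>0$, $\eta_i<1$ and $\sigma_i=\eta_it_i/(1-\eta_i)$. Let $X_i$ be the value of $X$ for the whole of phase $i$. Lemma 4 shows that with tuned phases the lead stays close to $F(K,t)$.

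**Lemma 4.** *Suppose that $\eta_0<1$ and that phases $1,\dots,j-1$ are tuned. Then $d(t_j)\le F(K,t_j)+\beta t_j$, where*

$$
\beta=\frac{\eta_0}{1-\eta_0}+\frac1K\sum_{1\le i<j}\frac{X_i}{1-\eta_i}\left(1+\frac C{a_i}\right).
$$

*Proof.* Use (2) in phase $i\ge0$ with $\sigma'=\eta_it_i/(1-\eta_i)$. Then $\max\{x,\sigma'\}\ge\eta_i(t_i+x)$. So the $h$-term is at most $h(K/(t_i+x))$, which integrates to $F(K,t_{i+1})-F(K,t_i)$. These terms telescope with the initial lead.

The remaining growth of the lead is at most $\sigma'$ in phase 0. In phase $i\ge1$ it is at most

$$
Y_i-X_i=\frac{(1+\rho_i)\sigma_iX_i}{a_i}=\frac{t_i(C+a_i)X_i}{(1-\eta_i)Ka_i}.
$$

Sum these terms and use $t_i\le t_j$. ∎

A fixed budget already gives the ratio 2, with explicit constants.

**Theorem 3.** *If $D\ge D_{\min}$ and $\sqrt C\ge\max\{\sqrt{C_{\min}},\,4\sqrt B\}+3\sqrt B$, there is a deterministic 2-competitive algorithm.*

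*Proof.* Scale so that $B=1$, and write $C=y^2$ with $y\ge7$. Take $K=(y-3)^2\ge C_{\min}$, which determines $\Gamma\le\Gamma_0$. In each phase $j\ge1$, take $a=2y$, choose $\rho$ with $b\rho/g(\rho)=C-a$, and tune $\sigma$. Since $p_0/g(p_0)=K\le C-a$, we have $\rho\ge p_0$. The power is thus never below $p_0$, so $b\le\gamma g(p_0)$, and the phase is admissible with $u=b/g(\rho)$.

Because $K\ge16>(e^4-1)/4$, we have $g(p_0)\ge4$ and $p_0\ge4K\ge64$. Also $C+a\le4K$ and $K\ge2y$. Hence every phase has $L\le1$ and $\eta\le1/K\le1/16$. Since $\sum X_i\le1$, Lemma 4 holds with

$$
\beta\le\frac{16}{15}\left(\frac1K+\frac2y\right)\le\frac8{3y}.
$$

By Lemma 2, there is a $j\ge1$ with $t_j<T\le t_{j+1}$. Write $t=t_j$ and $\delta=T-t$, and let $b,u,\rho$ be the values at $t$. If $u\le t+2\delta$, the plan has at most $T$ left to run at time $T$, and (1) holds. So assume $u>t+2\delta$. By P2 and Lemmas 3 and 4,

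$$
\frac{C-a}{1+\rho}+uh(\rho)=b\le F(K,t)+\beta t+\delta g(\rho)+F(L,\delta).
$$

Bound $F(K,t)$ by P2 with $q=\rho$, and $F(L,\delta)$ by P2 with $1+q=(1+\rho)/3$. For the latter $q$,

$$
g(\rho)+h(q)=2h(\rho)+1-\ln3+\frac1{1+\rho}\le2h(\rho).
$$

The terms in $h(\rho)$ on the right then total $(t+2\delta)h(\rho)\le uh(\rho)$. We obtain

$$
C-a\le K+3L+\beta(1+\rho)u .
$$

Here $(1+\rho)u\le\frac{65}{64}(C-a)$, so the last term is at most $3(y-2)$. Thus $y^2-2y\le y^2-3y+6$, contradicting $y\ge7$. ∎

To reach the true threshold, each phase must give its spike all the energy that it can spare.

**Theorem 4.** *There is an absolute constant $c_0$ such that a deterministic 2-competitive algorithm exists whenever $D\ge D_{\min}$ and*

$$
C\ge C_{\min}+2B\,\Lambda(B/\Gamma_0)+c_0B.
$$

*Proof.* Let $\ell_0$ be an absolute constant, large enough for the estimates below and in Appendix A. The function $\Phi(\ell)=(e^\ell-1)/\ell+2\Lambda(\ell)+20$ is continuous, increasing and unbounded. With $c_0=\Phi(\ell_0)$, there is an $\ell\ge\max\{\ell_0,B/\Gamma_0\}$ such that $C/B=\Phi(\ell)$. Take $\Gamma=B/\ell$ and scale so that $\Gamma=1$. Writing $\Lambda=\Lambda(\ell)$,

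$$
B=\ell,\qquad K=p_0=e^\ell-1,\qquad C=K+2\ell\Lambda+20\ell .
$$

Put $J=C-3\ell$.

Consider the start $t$ of a phase $j\ge1$. The previous plan had at most $\gamma$ left to run, and SPIKE has not committed. Hence $t<\gamma\le1$ and $b>F(C,t)$. Define

$$
w=b-F(J,t)>0,\qquad F(2C,s)=w,\qquad u=\min\{\gamma,\,t+2s\},\qquad n=N(b,u),
$$

where the second equation defines $s$. Use $\rho=n/u+\ell$ and $a=C-n-\ell$, with tuned $\sigma$. Appendix A proves that

$$
a\ge\ell\quad\text{and}\quad\sum_{1\le i<j}X_i\left(1+\frac C{a_i}\right)\le2\ell\Lambda+13\ell. \tag{4}
$$

The phase is therefore admissible, and $\eta\le3/(1+\rho)\le3/\ell$. Also $K\eta_0\le2$. Lemma 4 thus holds with

$$
\beta\le\frac{2\ell\Lambda+14\ell}K\le\frac{J-K}{J+1}\le\ln\frac{J+t}{K+t},
$$

so $d(t)\le F(J,t)$. The reference therefore has at least $w$ bits left at time $t$.

By Lemma 2, we may take $j\ge1$ with $t_j<T\le t_{j+1}$. As in Lemma 3, the reference spends at most $C+a+\rho u=2C$ energy between $t$ and $T$. Hence $T-t\ge s$. The plan ends by $t+u\le2(t+s)\le2T$, so (1) holds at $T$. ∎

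*Discussion:* For $E_0<C_{\min}$, Theorem 1(b) shows that both algorithms are optimal, even among randomized ones. The constant $c_0$ obtained here is very large, so Theorem 3 is the useful statement for moderate $B/\Gamma_0$. The proofs also apply to a conventionally powered receiver, that is, $\Gamma_0=D=\infty$. There the ratio is finite for every $C>B$, and 2 is achieved for $C\ge49B$.

## VI. BATTERY CAPACITY NECESSARY FOR RATIO TWO

Let $E_0<C_{\min}\le C<\infty$, and fix a 2-competitive algorithm, possibly randomized. Choose $E_1\in(E_0,C_{\min})$ and $t_0\in(0,\Gamma_0)$. The reference transmits at power $E_1/t_0$ on $[0,t_0]$ and is fed the energy $E_1-E_0$. By Lemma 1, the algorithm is idle before $t_0$.

At $t_0$ and at finitely many later times we apply a *recharge*, which delivers energy $C$ and *on* time $\Gamma_0$. In a gap of length $\delta$ between recharges, the reference sends $F(C,\delta)$ bits and the algorithm sends at most as many. Every gap will satisfy $F(C,\delta)\le B$, hence $\delta\le\Gamma_0$, so the reference is feasible. In every realization the algorithm stays strictly behind it.

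At a recharge at time $t$, let $w>0$ be the number of bits left for the reference, and $w+d$ the expected number left for the algorithm. Put $J=N(d,t)$ and $q=J/t$. Initially $J=E_1$. Lemma 5 bounds $J$, and Lemma 6 shows how to force it up.

**Lemma 5.** *At every recharge, $J\le C$.*

*Proof.* Continue with $k$ gaps of a length $\delta$ satisfying $kF(C,\delta)=F(kC,k\delta)=w$, and deliver nothing after the last gap. The reference finishes at $T=t+k\delta$, and $T\to t$ as $k\to\infty$. At time $T$ the algorithm has at least $d$ bits left in expectation, and energy at most $C$. By P1 and Jensen's inequality, $d\le F(C,\mathbb E[T_A]-T)\le F(C,T)$. Let $k\to\infty$. ∎

**Lemma 6.** *Let $0<\epsilon\le1/4$ and $a>0$, and put*

$$
m=\frac{(1+q)a}{(1-3\epsilon)C},\qquad \delta_0=C\epsilon^m,\qquad\delta_1=Ce^{-\epsilon m}.
$$

*Let $U$ be the algorithm's expected energy use in $[t,t+\delta_1]$ if nothing more arrives. Suppose that $q\ge1/\epsilon$, $m\ge1$, $F(C,\delta_1)<w$ and $U+\delta_1<a$. Then for some $\delta\in[\delta_0,\delta_1]$, a recharge at $t+\delta$ gives a new value $J'$ with*

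$$
J'-J\ge(1-3\epsilon)\frac CaF(C,\delta)\ge\epsilon J\frac\delta t. \tag{5}
$$

*Proof.* Let $\bar p(x)$ be the expected power at time $t+x$ if nothing more arrives, and put

$$
\psi(x)=(1-1/m)\big(\ln(C/x)-1\big)-h(q).
$$

Suppose that $\int_0^\delta(g(\bar p)-\psi)\,dx\ge0$ for all $\delta\in[\delta_0,\delta_1]$. On $(0,\delta_1]$, the weight $W(x)=e^{\psi(\max\{x,\delta_0\})}$ is a nonnegative mixture of the indicators of these intervals $(0,\delta]$. Also $\ln W\le\psi$. Therefore

$$
0\le\int_0^{\delta_1}W\ln\frac{1+\bar p}W\,dx\le\int_0^{\delta_1}(1+\bar p-W)\,dx.
$$

Since $e^{-h(q)}=e^{1-1/(1+q)}/(1+q)$ and $q\ge1/\epsilon$, this gives

$$
U+\delta_1\ge\frac{1-\epsilon}{1+q}\int_{\delta_0}^{\delta_1}\left(\frac Cx\right)^{1-1/m}dx=\frac{(1-\epsilon)(e^{-\epsilon}-\epsilon)Cm}{1+q}\ge a,
$$

a contradiction.

So for some $\delta\in[\delta_0,\delta_1]$, the expected number of bits sent in $[t,t+\delta]$ is at most

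$$
\int_0^\delta g(\bar p)\,dx<\int_0^\delta\psi\,dx\le(1-1/m)F(C,\delta)-\delta h(q).
$$

The new expected lead $F(J',t+\delta)$ is thus at least $F(J,t)+\delta h(q)+F(C,\delta)/m$. By P2, $J'-J\ge(1+q)F(C,\delta)/m$, which is the first inequality of (5). The second follows from $F(C,\delta)\ge\delta\ln(C/\delta_1)=\epsilon m\delta$. ∎

The chosen gap depends only on expectations, so the input is independent of the algorithm's random choices. Along any sequence of such steps with a common $\epsilon$, (5) and Lemma 5 give

$$
E_1\le J\le C,\qquad \ln\frac t{t_0}\le\frac{C-E_1}{\epsilon E_1}. \tag{6}
$$

Theorem 5 matches Theorem 4 up to an additive $O(B)$.

**Theorem 5.** *There is an absolute constant $c_1$ with the following property. If $E_0<C_{\min}$ and a 2-competitive algorithm exists, deterministic or randomized, then*

$$
C\ge C_{\min}+B\max\{1,\ 2\Lambda(B/\Gamma_0)-c_1\}.
$$

*Proof.* By Theorem 1(a), we may assume $C_{\min}\le C<\infty$.

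*The margin $B$.* Fix $\epsilon$ and $E_1$, and take $a=(1+\epsilon)C$. We always have $U\le C$. By (6), the numbers $m\ge q\ge E_1/t$ are uniformly large when $t_0$ is small. Hence, for small $t_0$, Lemma 6 applies as long as $w\ge\epsilon B$. Since $q\le C/t_0$, the gaps are bounded below, so $w<\epsilon B$ after finitely many steps. Summing (5),

$$
C-E_1\ge\frac{1-3\epsilon}{1+\epsilon}\big((1-\epsilon)B-F(E_1,t_0)\big).
$$

Let $t_0\to0$, then $\epsilon\to0$ and $E_1\to C_{\min}$.

*The logarithmic term.* Scale so that $\Gamma_0=1$, and write $B=\ell$ and $K=C_{\min}=e^\ell-1$. By the choice of $c_1$, we may assume that $\ell$ exceeds any given absolute constant. We may also assume $C\le K+\ell^2$, since otherwise the claim holds. Take $\epsilon=1/\ell$, $t_0=1-1/\ell$ and $E_1>K-1$. By (6), every recharge has

$$
t\le1,\qquad C/2\le q,\qquad 1+q\le(1+2/\ell)C,\qquad h(q)\le\ln C .
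$$

Define $s\le1$ by $F(C,s)=w$, and put $z=Cs$, so that $Cw=F(C^2,z)$. Initially $w\ge F(K,1)-F(K,t_0)\ge h(K)/\ell\ge1/2$, and hence $z>\sqrt C$.

While $z\ge\ell^3$, we apply Lemma 6 with $a=(1+3/\ell)z\ln z$. Then $m\ge\ell^3$ and $\delta_1\le Ce^{-\ell^2}$, so $F(C,\delta_1)\le1/(2C)<w$. It remains to bound $U$.

If nothing more arrives, the reference finishes at $t+s$, so $\mathbb E[T_A-t]\le t+2s$. The algorithm sends at most $F(C,\delta_1)$ bits in $[t,t+\delta_1]$. Bounding its later bits by P1 and P2, and taking expectations,

$$
F(J,t)+F(C,s)\le F(C,\delta_1)+\frac{C-U}{1+q}+(t+2s)h(q).
$$

Now $F(J,t)=J/(1+q)+th(q)$ and $2sh(q)-F(C,s)\le s\ln z$. Hence

$$
U+\delta_1\le\ell^2+3+(1+2/\ell)z\ln z<a,
$$

and Lemma 6 applies.

Suppose that a step lowers $z$ to $z'$. By concavity and P3,

$$
1\ge CF(C,\delta)\ge(z-z')\,h(C^2/z)\ge(z-z')(2\ell-2-\ln z).
$$

In particular $z-z'\le1$. The function $f(z)=(2\ell-2-\ln z)/(z\ln z)$ is positive and decreasing on $[\ell^3,C+1]$. By (5),

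$$
J'-J\ge(1-6/\ell)(z-z')f(z)\ge(1-6/\ell)\int_{z'+1}^{z+1}f .
$$

Again $m$ is bounded, so the gaps are bounded below and $z<\ell^3$ after finitely many steps. Summing,

$$
C-K+1\ge(1-6/\ell)\Big[(2\ell-2)\ln\ln z-\ln z\Big]_{z=\ell^3+1}^{z=\sqrt C}=2\ell\Lambda(\ell)-O(\ell). \qquad ∎
$$

*Discussion:* One might hope that the ratio 2 is achievable whenever a finite ratio is. Theorem 5 disproves this for every insufficient pair of initial charges. As $B/\Gamma_0\to\infty$, the margin required above $C_{\min}$ is $(2+o(1))B\ln(B/\Gamma_0)$. The upper bound of [1] covers a general class of concave rate functions, whereas ours uses the Gaussian rate. Appendix B shows that with a finite battery no bound holds for that whole class.

## VII. Conclusions

Under arbitrary arrivals, a finite competitive ratio is possible exactly when $C\ge C_{\min}$ and $D\ge D_{\min}$. The optimal infinite-battery ratio 2 is recovered once the transmitter has a further margin of $2B\Lambda(B/\Gamma_0)+O(B)$, and this margin is necessary up to the $O(B)$ term. Two quantities remain undetermined: the exact value of that term, and the exact ratio below the threshold, which we have found only up to a constant factor.

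## Appendix A: Proof of (4)

We use the notation of Theorem 4 and argue by induction on the phase, so that all earlier phases are admissible. At the start of a phase put

$$
\xi=\ell-b/\gamma,\qquad z=Cs,\qquad\phi(z)=z\ln^+(z/90).
$$

Since $F(2C,1)>\ell\ge w$, we have $s\le1$ and $z\le C$.

Phase 0 runs at rate $\ell$, so $\xi_1=0$. Every later phase has $g(\rho)\ge b/\gamma$. If its length is $\delta$, it leaves at most $(b/\gamma)(\gamma-\delta)-X$ bits. As $0<\gamma-\delta\le1$ and $F(J,\cdot)$ is increasing,

$$
\xi_{i+1}\ge\xi_i+X_i,\qquad 0<w_{i+1}\le w_i-X_i. \tag{A.1}
$$

We first show that $a\ge\ell$ and

$$
\frac Ca\le3+\frac{C\,\mathbf 1\{\xi<1\}}{\ell+K\xi/2}+\frac C{\ell+\phi(z)}. \tag{A.2}
$$

*Case 1: $u=\gamma$.* Here $n=\gamma(e^{\ell-\xi}-1)\le Ke^{-\xi}$, so $a\ge\ell+K(1-e^{-\xi})$. This is at least $\ell+K\xi/2$ if $\xi<1$, and at least $C/3$ otherwise.

*Case 2: $u=t+2s\le1$.* If $n\le C/2$, then $a\ge C/3$. Otherwise $q=n/u\ge n>C/2$. By P2,

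$$
\frac n{1+q}+uh(q)=b\le\frac J{1+q}+th(q)+sg(2C/s).
$$

Put $\zeta=(1+q)s$. We have $h(q)\ge\ln(1+q)-1$, $g(2C/s)\le\ln(6(1+q)/s)$ and $6e^2<45$. Thus

$$
J-n\ge\zeta\big(2h(q)-g(2C/s)\big)\ge\zeta\ln\frac\zeta{45}\ge\zeta\ln^+\frac\zeta{45}-17 .
$$

Since $\zeta\ge ns\ge z/2$, it follows that

$$
a=J-n+2\ell\ge\ell+\frac nC\,\phi(z).
$$

In particular $n<C$, so $a\ge\frac nC(\ell+\phi(z))$. Hence $C/a=(n+a+\ell)/a\le2+C/(\ell+\phi(z))$. This proves (A.2).

We now multiply (A.2) by $X_i$ and sum over $1\le i<j$. Clearly $\sum X_i\le\ell$.

*The term in $\xi$.* If $\xi_i<1$, then $1+\rho_i>e^{\ell-1}$. Thus $X_i\le\sigma_i\le2\eta_i\le6/(1+\rho_i)$, and $KX_i\le6e\le2\ell$. By (A.1), the intervals $[\xi_i,\xi_i+X_i]\subset[0,2]$ do not overlap. On each of them, $\ell+K\xi/2$ varies by a factor of at most 2. This term therefore contributes at most

$$
2C\int_0^2\frac{d\xi}{\ell+K\xi/2}=\frac{4C}K\ln\left(1+\frac K\ell\right)\le5\ell .
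$$

*The term in $z$.* By (A.1), the intervals $[w_i-X_i,w_i]$ do not overlap. Also $Cw=F(2C^2,z)$, so $z$ increases with $w$. Using $g(2C^2/\ell)\le2\ell$, this term contributes at most

$$
\int_0^C\frac{h(2C^2/z)}{\ell+\phi(z)}\,dz\le\frac{F(2C^2,\ell)}\ell+2\ell\int_\ell^C\frac{dz}{z\ln(z/90)}\le2\ell+2\ell(\Lambda+1).
$$

Altogether, $\sum X_i(1+C/a_i)\le4\ell+5\ell+(2\ell\Lambda+4\ell)$, which is (4). ∎

## Appendix B: A Rate Function with No Finite Ratio

The function $g(p)=\sqrt p$ satisfies the assumptions of [1], and gives $F(E,t)=\sqrt{Et}$. We show that for this rate $\mathsf r=\infty$ whenever $C<\infty$.

Fix an algorithm and a small $\theta>0$, and put $\delta_i=16^{-i}\theta$. Apply a recharge at time $\theta$. By then the algorithm has sent at most $\sqrt{C\theta}$ bits.

After a recharge at time $t$, and with no further arrival, one of the 16 intervals $[t+\delta_{i+1},t+\delta_i]$, $0\le i<16$, receives expected energy at most $C/16$. Apply the next recharge at $t+\delta_i$ for such an $i$. In this gap the reference sends $\sqrt{C\delta_i}$ bits. The algorithm sends, in expectation, at most

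$$
\sqrt{C\delta_{i+1}}+\sqrt{C\delta_i/16}=\tfrac12\sqrt{C\delta_i}.
$$

Stop the arrivals at the end of the gap in which the reference finishes. Its rate is at least $\sqrt{C/\theta}$, so it finishes at time $O(\sqrt\theta)$.

The algorithm then has at least $B/2-O(\sqrt\theta)$ bits left in expectation, and energy at most $C$. By Jensen's inequality, $\mathbb E[T_A]\ge(B/2-O(\sqrt\theta))^2/C$. The ratio is therefore unbounded as $\theta\to0$. ∎
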